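\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\title[Higher Fitting ideals and a generic matrix]
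{A short proof of Ohshita's theorem on the higher Fitting ideals
of Iwasawa modules over real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshita proved that the higher cyclotomic ideals, which are built from
Kolyvagin derivatives of circular units, agree in codimension one with
the higher Fitting ideals of the plus-part of the Iwasawa module, and he
gave an explicit error factor for one inclusion. We give a short proof of
his theorem, which shows that the two families of ideals are equal. At a
fixed finite layer, the generating function of the Kolyvagin derivatives
is killed by a generic deformation of a relation matrix of the class
group. By Cramer's rule it is then a multiple of the vector of maximal
minors. We use neither the Iwasawa main conjecture nor the structure
theory of Kolyvagin systems.
\end{abstract}

\maketitle

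\section{Introduction}

The main conjecture of Iwasawa theory computes one invariant of an
Iwasawa module, its characteristic ideal. The higher Fitting ideals also
record its pseudo-isomorphism class and its number of generators. For
minus-parts of ideal class groups, Kurihara \cite{Ku2} expressed these
ideals by Stickelberger elements. For plus-parts, Ohshita \cite{Oh1}
introduced the higher cyclotomic ideals and compared them with the higher
Fitting ideals. The purpose of this paper is to give a simple proof of
Ohshita's theorem, in a sharper form.

Let us fix the setting. Let $p$ be an odd prime, and $K$ a real abelian
number field in which $p$ is unramified. For $m\ge0$, let $F_m$ be the
maximal real subfield of $K(\mu_{p^{m+1}})$, and $A_m$ the $p$-part of
its class group. Put $F_\infty=\bigcup_m F_m$, $\Delta=\Gal(F_0/\Q)$ and
$\Gamma=\Gal(F_\infty/F_0)$, so that
$\Gal(F_\infty/\Q)=\Delta\times\Gamma$. For a character
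$\chi\colon\Delta\to\overline{\Q}_p^\times$, put
\[
\OO_\chi=\Z_p[\operatorname{Im}\chi],\qquad
\Lambda_\chi=\OO_\chi[[\Gamma]],\qquad
X_\chi=\bigl(\varprojlim A_m\bigr)\otimes_{\Z_p[\Delta]}\OO_\chi .
\]
Then $X_\chi$ is a finitely generated torsion $\Lambda_\chi$-module. We
write $X_{\chi,\fin}$ for its largest finite submodule, and put
$X'_\chi=X_\chi/X_{\chi,\fin}$. The $i$-th cyclotomic ideal
$\CC_{i,\chi}\subseteq\Lambda_\chi$ is obtained by applying all linear
forms to Kolyvagin derivatives $\kappa(n)$ of circular units, where $n$
has at most $i$ prime factors (Definition \ref{def:C}).

\begin{thm}\label{main}
Suppose that $p\nmid[K:\Q]$ and $\chi(p)\ne1$. Then, for every $i\ge0$,
\begin{gather}
\CC_{i,\chi}=\Fitt_{\Lambda_\chi,i}(X_\chi),\label{eq:main1}\\
\ann_{\Lambda_\chi}(X_{\chi,\fin})\,\Fitt_{\Lambda_\chi,i}(X'_\chi)
\subseteq\CC_{i,\chi}.\label{eq:main2}
\end{gather}
\end{thm}

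Under the same hypotheses, \cite[Theorem 1.1]{Oh1} asserts
\eqref{eq:main2}, and asserts \eqref{eq:main1} after localization at each
prime of height one. (That paper also has one-sided estimates, with
further error factors, when $p\mid[K:\Q]$ or $\chi(p)=1$; see
\cite[Theorem 7.1]{Oh1}. We do not treat those cases.)

The idea of the proof is as follows. The $\chi$-part of $A_m/p^N$ has a
relation matrix $M$ of size $r\times(r+1)$. We choose one auxiliary prime
for each row of $M$ and one for each entry, attach a variable $t_\ell$ to
each of these primes $\ell$, and form
\[
\bk=\sum_e\kappa(e)\prod_{\ell\mid e}t_\ell ,
\]
where $e$ runs over their square-free products. Kolyvagin's relations
become linear equations for $\bk$. After a change of variables they read
$(M-T)x=0$, where $T$ is a matrix of indeterminates. Hence $x$ is a
scalar $\theta$ times the vector of maximal minors of $M-T$. The
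coefficients of degree $i$ of these minors are, up to sign, the minors of
$M$ of size $r-i$. Once $\theta$ is known to be a unit, this gives both
inclusions of \eqref{eq:main1} for all $i$ together.

\begin{rem}
In \cite{Oh1}, one inclusion is proved by an induction on minors, using
Kurihara's elements, the main conjecture, and descent for the Iwasawa
module of units. The other is proved by applying the structure theorem of
Mazur and Rubin \cite{MR} along a sequence of specializations of
$\Lambda_\chi$. None of this is needed here. Apart from textbook algebra
and number theory, we quote only the formula for the order of the
$\chi$-part of $A_0$ (Theorem \ref{gras}), which \cite{Oh1} also uses.
It serves only to show that $\theta$ is a unit.
\end{rem}

\begin{rem}
The closest later results are the following.
\begin{itemize}
\item Burns and Sano \cite{BS} and Sakamoto \cite{Sa} showed that Stark
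systems determine all higher Fitting ideals over Gorenstein rings.
Burns, Sakamoto and Sano \cite{BSS} proved that the modules of Stark and
Kolyvagin systems are isomorphic. They deduced that the ideals of a
Kolyvagin system lie in the higher Fitting ideals, with equality for a
basis when the coefficients form a principal ideal ring.
\item Angurel \cite{An} uses Stark and Kolyvagin systems in ultraproducts
of cohomology groups to obtain equality up to finite index over
$\Z_p[[\Gamma]]$, for $p\ge5$. He obtains exact equality under a further
assumption, in a setting where the dual Selmer group has no non-zero
finite submodule.
\item Ohshita \cite{Oh2} identifies $\CC_{i,\chi}$, under suitable
conditions, with ideals that Burns, Kurihara and Sano defined in their
work on the equivariant Tamagawa number conjecture.
\end{itemize}
These works concern more general situations. What we add is a direct and
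elementary argument for circular units.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Sections \ref{sec:local} and
\ref{sec:cheb} adapt the method of Thaine and Kolyvagin as presented by
Rubin \cite{Ru1}. Presenting the class group by a free module of
$n$-units, and describing Kolyvagin systems by determinants, are ideas
from Howard's Appendix B to \cite{MR} and from \cite{BS,Sa,BSS}. Kurihara
\cite[\S8]{Ku1} related higher Fitting ideals to coefficients of low
degree in auxiliary variables. Elements like the $z_{jk}$ of
\S\ref{sec:proof} occur in \cite{Ku2,Oh1}.
\end{rem}

In \S\ref{sec:fitt} we prove the algebraic statements that we need. In
\S\ref{sec:prelim} we construct the matrix $M$, and in \S\ref{sec:cyc} we
recall the higher cyclotomic ideals. In \S\ref{sec:local} we prove
Kolyvagin's relations, and in \S\ref{sec:cheb} we produce the auxiliary
primes. Theorem \ref{main} is proved in \S\ref{sec:proof}.

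\subsection*{Notation}
The hypotheses of Theorem \ref{main} are in force throughout. Since
$p\nmid\#\Delta$, the ring $\OO_\chi$ is unramified over $\Z_p$ and is a
direct factor of $\Z_p[\Delta]$. The $\chi$-part $Y_\chi$ of a
$\Z_p[\Delta]$-module $Y$ is the corresponding direct summand, written
additively. For groups such as $F_m^\times$, we first tensor with $\Z_p$.
The condition $\chi(p)\ne1$ means that $\chi$ is non-trivial on the
decomposition group $Z\subseteq\Delta$ of $p$. Thus $Y_\chi=0$ whenever
$Z$ acts trivially on $Y$.

We fix a topological generator $\gamma$ of $\Gamma$, put
$\zeta_n=\exp(2\pi\sqrt{-1}/n)$, and abbreviate $Y/p^NY$ to $Y/p^N$.
Given integers $N>m\ge0$, we put
\begin{gather*}
F=F_m,\qquad G=\Gal(F/F_0),\qquad A=A_{m,\chi},\qquad
V=(F^\times/p^N)_\chi,\\
R=(\OO_\chi/p^N)[G]=\Lambda_\chi/(p^N,\gamma^{p^m}-1).
\end{gather*}
The ring $R$ is finite, local and self-injective. Its maximal ideal is
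denoted by $\mm$.

Let $\mathcal S_N$ be the set of primes that split completely in
$K(\mu_{p^N})$, and hence in $F$. Let $\mathcal N_N$ be the set of their
square-free products, including $1$, and let $\epsilon(n)$ be the number
of prime factors of $n$. Whenever a prime $\ell\in\mathcal S_N$ is
introduced, we choose a prime $\ell_F$ of $F$ above it, and write
$[\ell_F]$ for its class in $A$.

\section{Higher Fitting ideals}\label{sec:fitt}

\subsection{}
Let $B$ be a noetherian ring, and $Y$ the cokernel of a matrix over $B$
with $r$ rows. The ideal $\Fitt_{B,i}(Y)$ is generated by the minors of
size $r-i$ of the matrix, and is $B$ if $i\ge r$. These ideals depend
only on $Y$, increase with $i$, and commute with base change
\cite[\S3.1]{No}. For a submodule $Y_1\subseteq Y$, a block triangular
presentation of $Y$ shows that
\begin{equation}\label{eq:block}
\Fitt_{B,0}(Y_1)\,\Fitt_{B,i}(Y/Y_1)\subseteq\Fitt_{B,i}(Y).
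\end{equation}

Let $r\ge1$. We index the rows of an $r\times(r+1)$ matrix $M$ by
$1\le j\le r$, and its columns by $0\le k\le r$. Let $\delta(M)$ be the
column vector whose $k$-th entry is $(-1)^k$ times the minor omitting
column $k$. Then $M\delta(M)=0$, so we have a complex
\[
\mathcal K(M)\colon\quad
0\longrightarrow B\xrightarrow{\ \delta(M)\ }B^{r+1}
\xrightarrow{\ M\ }B^r .
\]
Let $T=(t_{jk})$ be an $r\times(r+1)$ matrix of indeterminates. We need
two easy cases of the Hilbert--Burch theorem.

\begin{lem}\label{cramer}
\textup{(1)} If $B$ is a unique factorization domain and the entries of
$\delta(M)$ have greatest common divisor $1$, then $\mathcal K(M)$ is
exact.

\textup{(2)} If $M$ has entries in an artinian local ring $B$, then
$\mathcal K(M-T)$ is exact over $B[[T]]$.
\end{lem}

\begin{proof}
(1) Over the fraction field, $M$ has rank $r$, so $\delta(M)$ spans its
kernel. A multiple $\theta\delta(M)$ lies in $B^{r+1}$ only if
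$\theta\in B$.

(2) By flatness we may work over $B[T]$. There a change of variables
replaces $M-T$ by $T$. Filtering $B$ by a composition series, we may
assume that $B$ is a field. The $k$-th entry of $\delta(T)$ is non-zero
and involves no variable from column $k$. So a common divisor of all the
entries is constant, and (1) applies.
\end{proof}

\subsection{}\label{ss:S}
Put
\[
B=R[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2),\qquad S=B[[T]],
\]
and let $I$ be the ideal of the local ring $S$ generated by all $t_j$ and
$t_{jk}$. For an ideal $J$ of $S$, let $\Coef_i(J)$ be the smallest ideal
$\mathfrak b$ of $R$ such that $J\subseteq\mathfrak bS+I^{i+1}$. It is
generated by the coefficients of the monomials of total degree at most
$i$ in any set of generators of $J$.

\begin{prop}\label{generic}
Let $M$ and $U=(U_{jk})$ be $r\times(r+1)$ matrices over $R$ and $S$
respectively. Suppose that
\[
U_{jk}\equiv u_{jk}t_{jk}\pmod{t_jS+I^2},\qquad u_{jk}\in R^\times .
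\]
Then $\delta(M-U)$ generates the kernel of $M-U$ on $S^{r+1}$. The ideal
$J_0$ generated by the entries of $\delta(M-U)$ satisfies
$\Coef_i(J_0)=\Fitt_{R,i}(\Coker M)$ for all $i\ge0$.
\end{prop}

\begin{proof}
The substitution $t_{jk}\mapsto U_{jk}$ defines a $B$-algebra
endomorphism of $S$ which is the identity on $S/I$ and is bijective on
$I/I^2$. It is surjective because $S$ is $I$-adically complete, and hence
bijective because $S$ is noetherian. This automorphism preserves each
ideal $\mathfrak bS+I^{i+1}$, so we may assume that $U=T$.

The first assertion is now Lemma \ref{cramer} (2). The monomials in the
$k$-th entry of $\delta(M-T)$ have the form $t_{j_1k_1}\cdots t_{j_sk_s}$,
with $j_1,\dots,j_s$ distinct and $k,k_1,\dots,k_s$ distinct. Up to sign,
the coefficient of such a monomial is the minor of $M$ omitting these $s$
rows and $s+1$ columns. Every minor of size $r-s$ arises in this way,
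including the empty minor $1$ for $s=r$. This proves the second
assertion.
\end{proof}

\subsection{}
The next lemma is needed only for \eqref{eq:main2}. Its proof contains a
special case of a theorem of Buchsbaum and Eisenbud \cite{BE}.

\begin{lem}\label{ann}
Let $Y$ be a torsion $\Lambda_\chi$-module with $r$ generators and $r+1$
relations, and $Y_\fin$ its largest finite submodule. Then
\[
\ann_{\Lambda_\chi}(Y_\fin)\,\Fitt_{\Lambda_\chi,i}(Y/Y_\fin)
\subseteq\Fitt_{\Lambda_\chi,i}(Y)\qquad(i\ge0).
\]
\end{lem}

\begin{proof}
Write $Y=\Lambda_\chi^r/P$, with $P$ generated by $r+1$ elements, and
$Y_\fin=P'/P$. The ring $\Lambda_\chi$ is regular local of dimension two,
and $\Lambda_\chi^r/P'$ is a torsion module without non-zero finite
submodules. By the Auslander--Buchsbaum formula, $P'$ is free of rank
$r$. So $Y_\fin$ is the cokernel of an $r\times(r+1)$ matrix $M$.

The entries of $\delta(M)$ generate $\Fitt_{\Lambda_\chi,0}(Y_\fin)$,
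which has finite index, so they have no common factor. By Lemma
\ref{cramer} (1), $\mathcal K(M)$ is a free resolution of $Y_\fin$. Hence
\[
\Ext^2_{\Lambda_\chi}(Y_\fin,\Lambda_\chi)
\simeq\Lambda_\chi/\Fitt_{\Lambda_\chi,0}(Y_\fin).
\]
The annihilator of $Y_\fin$ kills the left side, so it lies in
$\Fitt_{\Lambda_\chi,0}(Y_\fin)$. Now apply \eqref{eq:block}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{}
We begin with the usual descent for class groups.

\begin{lem}\label{control}
The natural map $X_\chi/(\gamma^{p^m}-1)X_\chi\to A_{m,\chi}$ is
bijective.
\end{lem}

\begin{proof}
Let $L$ be the largest abelian pro-$p$ extension of $F_m$ that is
unramified over $F_\infty$. Then $\Gal(L/F_\infty)_\chi$ is the source of
our map \cite[Lemma 13.14]{Wa}, and $A_m$ is the quotient of
$\Gal(L/F_m)$ by the inertia groups above $p$. The group $Z$ acts
trivially on $\Gal(F_\infty/F_m)$. It also acts trivially on each of
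these inertia groups, since they are stable under $Z$ and inject into
$\Gal(F_\infty/F_m)$. Taking $\chi$-parts proves the lemma.
\end{proof}

\subsection{}
For $n\in\mathcal N_N$, let $V(n)\subseteq V$ consist of the elements
whose valuations vanish modulo $p^N$ at all primes not dividing $n$. For
$\ell\in\mathcal S_N$, put
\[
v_\ell(x)=\sum_{g\in\Gal(F/\Q)}\ord_{\ell_F}(g^{-1}x)\,g
\qquad(x\in F^\times/p^N).
\]
This map is Galois equivariant, so it restricts to an $R$-linear map
$v_\ell\colon V\to R$. The part above $\ell$ of the divisor of $x$ is
$v_\ell(x)\ell_F$.

\begin{prop}\label{free}
Let $n=\ell_1\cdots\ell_r\in\mathcal N_N$, and suppose that the classes
$[\ell_{j,F}]$ generate the $\OO_\chi[G]$-module $A$. Then $V(n)$ is free
of rank $r+1$ over $R$, and the sequence
\[
V(n)\xrightarrow{\ (v_{\ell_j})_j\ }R^r\longrightarrow A/p^N
\longrightarrow0
\]
is exact, where the $j$-th basis vector is sent to $[\ell_{j,F}]$.
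\end{prop}

\begin{proof}
Let $\mathcal E$ be the $\chi$-part of $\OO_F[1/n]^\times$, and
$\mathcal D$ the $\chi$-part of the group of divisors of $F$ prime to
$n$. By hypothesis we have exact sequences
\[
0\to\mathcal E\to(F^\times)_\chi\to\mathcal D\to0,\qquad
\mathcal E\to\OO_\chi[G]^r\to A\to0 .
\]
As $\mathcal D$ is torsion-free, the first gives $V(n)=\mathcal E/p^N$.
The second then gives the asserted exact sequence.

Define $\mathcal E_0$ and $\mathcal D_0$ in the same way for $F_0$. The
extension $F/F_0$ is unramified outside $p$, and the group of divisors
above $p$ has trivial $\chi$-part. Hence $\mathcal D^G=\mathcal D_0$.
Since the norm $A\to A_{0,\chi}$ is onto, the primes above $n$ generate
$A_{0,\chi}$, so $(F_0^\times)_\chi\to\mathcal D_0$ is onto. Hilbert's
Theorem 90 and the first sequence now give $H^1(G,\mathcal E)=0$.
Therefore $V(n)^G=\mathcal E_0/p^N$.

The field $F$ is real, the $\ell_j$ split completely in it, and
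$\chi\ne1$. By Dirichlet's unit theorem, $\mathcal E_0$ and $\mathcal E$
are free over $\OO_\chi$ of ranks $r+1$ and $(r+1)p^m$. Thus the socle
$V(n)^G[p]$ of $V(n)$ has dimension $r+1$ over $R/\mm$, and $V(n)$ embeds
in the injective hull $R^{r+1}$ of this socle. The two modules have the
same order, so $V(n)\simeq R^{r+1}$.
\end{proof}

\subsection{}
Let $\ff_\chi$ be the conductor of $\chi$, let $L_\chi\subseteq F_0$ be
the fixed field of its kernel, and put
$\xi=\Nm_{\Q(\mu_{\ff_\chi})/L_\chi}(1-\zeta_{\ff_\chi})$. We quote the
following case of Gras's conjecture. Recall that $\chi$ is even, of order
prime to $p$, and that $\chi(p)\ne1$.

\begin{thm}[{\cite[Theorem 1.10.1]{MW}; see also \cite[\S3.2]{Ru2}}]
\label{gras}
The index of $\OO_\chi\xi_\chi$ in $(\OO_{L_\chi}^\times)_\chi$ equals
the order of the $\chi$-part of the class group of $L_\chi$.
\end{thm}

Since $p\nmid[F_0:L_\chi]$, neither $\chi$-part changes if we replace
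$L_\chi$ by $F_0$. Let $h$ be the length of $A_{0,\chi}$ over $\OO_\chi$.
The module $(\OO_{F_0}^\times)_\chi$ is free of rank one, and the
quotient of $(F_0^\times)_\chi$ by it is torsion-free. So we obtain
\begin{equation}\label{eq:gras}
\xi_\chi\notin p^{h+1}(F_0^\times)_\chi .
\end{equation}

\section{Higher cyclotomic ideals}\label{sec:cyc}

\subsection{}
We recall the definitions of \cite[\S4]{Oh1}. Let $n\in\mathcal N_N$. For
a divisor $d>1$ of the conductor $\ff_K$ of $K$, and for an integer $a$
prime to $p$, put
\begin{align*}
\eta^d_m(n)&=\Nm_{F(\mu_{dnp^{m+1}})/F(\mu_n)}
\bigl(1-\zeta_d^{p^{-m}}\zeta_{np^{m+1}}\bigr),\\
\eta^{1,a}_m(n)&=\Nm_{F(\mu_{np^{m+1}})/F(\mu_n)}
\Biggl(\frac{1-\zeta_n^{p^{-m}}\zeta_{p^{m+1}}^a}
{1-\zeta_n^{p^{-m}}\zeta_{p^{m+1}}}\Biggr).
\end{align*}
These are units. We call each family $\eta=\eta^d$ or $\eta^{1,a}$ a
\emph{basic system}. Put $H_n=\Gal(F(\mu_n)/F)=\prod_{\ell\mid n}H_\ell$,
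and let $\Fr_\ell$ denote the arithmetic Frobenius at $\ell$.

\begin{lem}\label{euler}
A basic system $\eta$ satisfies $\Nm_{F/F_0}\eta_m(1)=\eta_0(1)$. For
each prime $\ell\mid n$, it satisfies
\[
\Nm_{F(\mu_n)/F(\mu_{n/\ell})}\eta_m(n)=\eta_m(n/\ell)^{1-\Fr_\ell^{-1}},
\]
and $\eta_m(n)^\ell\equiv\eta_m(n/\ell)$ modulo every prime above $\ell$.
\end{lem}

\begin{proof}
Let $1-\omega$ be one of the factors in the definition of $\eta_m(n)$.
The first formula follows from
$\prod_{\zeta\in\mu_{p^m}}(1-\omega\zeta)=1-\omega^{p^m}$. The
$H_\ell$-conjugates of $\omega$ are the $\ell$-th roots of $\omega^\ell$
other than $\Fr_\ell^{-1}(\omega^\ell)$. So the $H_\ell$-norm of
$1-\omega$ is $(1-\omega^\ell)^{1-\Fr_\ell^{-1}}$. Also
$(1-\omega)^\ell\equiv1-\omega^\ell$. Finally, since $\ell$ splits
completely in $K(\mu_{p^{m+1}})$, the element $1-\omega^\ell$ is
conjugate over $F(\mu_{n/\ell})$ to the corresponding factor for
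$n/\ell$.
\end{proof}

For $\ell\in\mathcal S_N$, fix a generator $\sigma_\ell$ of $H_\ell$. Our
argument applies to any choice, in particular to the one in \cite{Oh1}.
Put $D_\ell=\sum_{k=0}^{\ell-2}k\sigma_\ell^k$ and
$D_n=\prod_{\ell\mid n}D_\ell$. Then
\begin{equation}\label{eq:D}
(\sigma_\ell-1)D_\ell=\ell-1-\sum_{\sigma\in H_\ell}\sigma .
\end{equation}
For $\ell\mid n$ we have $\Fr_\ell\in H_{n/\ell}$. So \eqref{eq:D}, Lemma
\ref{euler} and induction on $\epsilon(n)$ show that $H_n$ fixes the
class of $\eta_m(n)^{D_n}$ in $F(\mu_n)^\times/p^N$. The ramification
index of $p$ in $F(\mu_n)$ is $p^m(p-1)/2$, so
$\mu_p\not\subset F(\mu_n)$. By inflation-restriction, the class comes
from a unique element of $F^\times/p^N$, the \emph{Kolyvagin derivative}
of $\eta$ at $n$. We denote its $\chi$-component by
$\kappa(n)=\kappa(\eta;n)\in V$.

Following Kurihara, we call $n\in\mathcal N_N$ \emph{well-ordered} if
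$n=\ell_1\cdots\ell_r$ with
$\ell_{j+1}\equiv1\pmod{p^N\ell_1\cdots\ell_j}$ for all $j<r$. Divisors
of well-ordered integers are well-ordered.

\begin{dfn}[Ohshita]\label{def:C}
Let $\CC_{i,m,N,\chi}$ be the ideal of $R$ generated by the elements
$f(\kappa(\eta;n))$, where $f\in\Hom_R(V,R)$, $\eta$ is a basic system,
and $n$ is well-ordered with $\epsilon(n)\le i$. Put
\[
\CC_{i,\chi}=\varprojlim_{N>m}\CC_{i,m,N,\chi}\subseteq\Lambda_\chi .
\]
\end{dfn}

The limit may be taken over the cofinal set of pairs with
$N>\max\{m,h\}$. For these pairs, Theorem \ref{finite} will show in
particular that the ideals form a projective system.

\subsection{}
The following lemma is our only use of Theorem \ref{gras}.

\begin{lem}\label{primitive}
If $N>h$, then some basic system $\eta$ satisfies
\[
\kappa(\eta;1)\notin\mm\Fitt_{R,0}(A/p^N)\,V .
\]
\end{lem}

\begin{proof}
We have $\ff_\chi=d$ or $dp$ with $d\mid\ff_K$. If $d>1$, take
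$\eta=\eta^d$. If $d=1$, then $\ff_\chi=p$, and we take $\eta=\eta^{1,a}$
with $\chi(a)\ne1$. The norm of $\eta_0(1)$ from $F_0\cap\Q(\mu_{dp})$ to
$L_\chi$ is
\begin{itemize}
\item a conjugate of $\xi$, if $d>1$ and $\ff_\chi=dp$;
\item $\xi^{\Fr_p-1}$, if $d>1$ and $\ff_\chi=d$;
\item $\xi^{\tau-1}$, where $\tau\zeta_p=\zeta_p^a$, if $d=1$.
\end{itemize}
This norm has degree prime to $p$, and $\chi(p)-1$ and $\chi(a)-1$ are
units of $\OO_\chi$. So $\eta_0(1)_\chi$ is a unit multiple of
$\xi_\chi$.

The norm $V\to(F_0^\times/p^N)_\chi$ sends $\kappa(\eta;1)$ to
$\eta_0(1)_\chi$. It is compatible with the projection
$R\to\OO_\chi/p^N$, which sends $\mm\Fitt_{R,0}(A/p^N)$ to $(p^{h+1})$ by
Lemma \ref{control}. The assertion now follows from \eqref{eq:gras}.
\end{proof}

\section{Kolyvagin's relations for circular units}\label{sec:local}

Let $\ell\in\mathcal S_N$, and let $s_\ell$ be an integer with
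$\sigma_\ell\zeta_\ell=\zeta_\ell^{s_\ell}$. Then $\ell$ and $s_\ell$
form a basis of $\Q_\ell^\times/p^N$ over $\Z/p^N$. For a prime
$\lambda\mid\ell$ of $F$ and $x\in F^\times/p^N$, define
$\ind_\lambda(x)\in\Z/p^N$ by
\[
x=\ell^{\ord_\lambda(x)}s_\ell^{-\ind_\lambda(x)}
\quad\text{in }F_\lambda^\times/p^N=\Q_\ell^\times/p^N .
\]
As with $v_\ell$, we obtain an $R$-linear map
\[
\phi_\ell\colon V\to R,\qquad
\phi_\ell(x)=\sum_{g\in\Gal(F/\Q)}\ind_{\ell_F}(g^{-1}x)\,g .
\]

Parts (1) and (2) below are due to Kolyvagin
(cf.\ \cite[Proposition 2.4]{Ru1}). Part (3) is an easy case of
\cite[Theorem A.4]{MR}, and is the only case we need.

\begin{prop}\label{relations}
Let $\eta$ be a basic system and $n\in\mathcal N_N$.
\begin{enumerate}
\item $\kappa(n)\in V(n)$.
\item $v_\ell(\kappa(n))=\phi_\ell(\kappa(n/\ell))$ for each prime
$\ell\mid n$.
\item If a prime $\ell\mid n$ is a $p^N$-th power modulo every other
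prime factor of $n$, then $\phi_\ell(\kappa(n))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\eta_m(n)^{D_n}=x\alpha^{p^N}$ with $x\in F^\times$ and
$\alpha\in F(\mu_n)^\times$. Assertion (1) holds because $\eta_m(n)$ is a
unit and $F(\mu_n)/F$ is unramified at the finite primes not dividing
$n$. For the other assertions, let $\lambda'$ be any prime of $F(\mu_n)$
above $\ell$, and $\lambda$ the prime of $F$ below it.

(2) Put $e=n/\ell$ and $c=(\ell-1)/p^N$. Write
$\eta_m(e)^{D_e}=y\beta^{p^N}$ with $y\in F^\times$ and
$\beta\in F(\mu_e)^\times$. By the argument for (1), we may take $y$, and
hence $\beta$, prime to $\ell$. Apply $\sigma_\ell-1$ to
$x\alpha^{p^N}$, and use \eqref{eq:D} and Lemma \ref{euler}. Since
$p^N$-th roots are unique in $F(\mu_n)$, we get
\[
\alpha^{\sigma_\ell-1}=\eta_m(n)^{cD_e}\beta^{\Fr_\ell^{-1}-1}.
\]
The element $\sigma_\ell$ lies in the inertia group of $\lambda'$, and
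the uniformizer $\pi=1-\zeta_\ell$ satisfies
$\pi^{\sigma_\ell-1}\equiv s_\ell$. Since
$\ord_{\lambda'}(\alpha)=-c\ord_\lambda(x)$, the left side is congruent
to $s_\ell^{-c\ord_\lambda(x)}$. Raising both sides to the $\ell$-th
power, we find
\[
s_\ell^{-c\ord_\lambda(x)}\equiv\eta_m(e)^{cD_e}\beta^{1-\ell}=y^c
\equiv s_\ell^{-c\ind_\lambda(y)}\pmod{\lambda'}.
\]
Thus $\ord_\lambda(x)=\ind_\lambda(y)$ in $\Z/p^N$ for all
$\lambda\mid\ell$, which gives (2).

(3) Let $E\subseteq F(\mu_n)$ be the fixed field of $H_n^{p^N}$. For each
prime $q\mid n$, we have
\[
D_q\equiv D'_q\sum_{\sigma\in H_q^{p^N}}\sigma\pmod{p^N},
\qquad D'_q=\sum_{k=0}^{p^N-1}k\sigma_q^k .
\]
So there is a unit $\varepsilon$ of $E$ with $x=\varepsilon^{D'_\ell}$ in
$F(\mu_n)^\times/p^N$. As $\mu_p\not\subset F(\mu_n)$, this equality
already holds in $E^\times/p^N$. By hypothesis, $\ell$ splits completely
in the subfield of degree $p^N$ of $\Q(\mu_q)$ for each prime
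$q\mid n/\ell$. Hence the completion of $E$ at $\lambda'$ lies in
$\Q_\ell(\mu_\ell)$. Now
\[
\varepsilon^{D'_\ell}\equiv\varepsilon^{p^N(p^N-1)/2}\pmod{\lambda'},
\]
so $x$ is trivial in $\Q_\ell(\mu_\ell)^\times/p^N$ by Hensel's lemma. In
this group $s_\ell$ has order $p^N$, while $\ell$ is trivial, because
$-\ell$ is an $(\ell-1)$-th power in $\Q_\ell(\mu_\ell)$ and $p$ is odd.
Therefore $\ind_\lambda(x)=0$ for all $\lambda\mid\ell$.
\end{proof}

\section{Chebotarev density theorem}\label{sec:cheb}

The following variant of \cite[Theorem 3.1]{Ru1} has an extra power
residue condition, which will let us apply Proposition
\ref{relations} (3).

\begin{prop}\label{cheb}
Let $n\in\mathcal N_N$ and $\mathbf c\in A$. Let $W$ be a finite
$R$-submodule of $V$, and $\psi\in\Hom_R(W,R)$. Then there are
$q\in\mathcal S_N$ and a prime $q_F$ of $F$ above $q$ such that
\begin{enumerate}
\item $q\equiv1\pmod{np^N}$, and every prime factor of $n$ is a $p^N$-th
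power modulo $q$;
\item $[q_F]=\mathbf c$;
\item $\phi_q|_W=u\psi$ for some $u\in(\Z/p^N)^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=F(\mu_{np^N})$. Let $L_1/F$ be the unramified abelian extension
with Galois group $A$. The group $\Delta$ acts trivially on $\Gal(L/F)$
and $\chi\ne1$, so $L\cap L_1=F$.

Let $W'\subseteq F^\times/p^N$ be the subgroup generated by the prime
factors of $n$. It is fixed by $\Delta$, so $W\cap W'=0$. Let $L_2$ be
obtained from $L$ by adjoining the $p^N$-th roots of the elements of
$W\oplus W'$. Complex conjugation is a central element of $\Gal(L/F)$
acting by $-1$ on $\mu_{p^N}$. Hence $H^1(L/F,\mu_{p^N})=0$, and
$F^\times/p^N\to L^\times/p^N$ is injective. By Kummer theory,
\[
\Gal(L_2/L)=\Hom(W\oplus W',\mu_{p^N}).
\]
Complex conjugation acts by $-1$ on this group, and trivially on
$\Gal(LL_1/L)$ because $LL_1/F$ is abelian. Since $p$ is odd,
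$LL_1\cap L_2=L$, and so
\[
\Gal(L_1L_2/L)=A\times\Hom(W,\mu_{p^N})\times\Hom(W',\mu_{p^N}).
\]

Regard $R$ as a direct summand of $(\Z/p^N)[\Gal(F/\Q)]$, and let
$\psi_1(x)$ be the coefficient of the identity in $\psi(x)$. Then
$\psi(x)=\sum_g\psi_1(g^{-1}x)g$. By the Chebotarev density theorem,
there is a prime $\mathfrak Q$ of $L$, unramified and of degree one over
$\Q$, whose Frobenius in $L_1L_2/L$ is
$(\mathbf c,\zeta_{p^N}^{\psi_1},1)$. Let $q$ and $q_F$ be the primes
below it. We may assume that $q$ is prime to $n$ and to fixed
representatives of the elements of $W$.

Then $q$ splits completely in $L$, and (1) and (2) hold. For $x\in W$ we
have
\[
x^{(q-1)/p^N}\equiv\zeta_{p^N}^{\psi_1(x)}\pmod{\mathfrak Q}.
\]
Define $u$ by $\zeta_{p^N}\equiv s_q^{-u(q-1)/p^N}\pmod{\mathfrak Q}$.
Then $\ind_{q_F}=u\psi_1$ on $W$, which gives (3).
\end{proof}

\section{Euler system argument via a generating function}
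\label{sec:proof}

\subsection{}
We first prove the equality at a finite layer.

\begin{thm}\label{finite}
If $N>\max\{m,h\}$, then $\CC_{i,m,N,\chi}=\Fitt_{R,i}(A/p^N)$ for all
$i\ge0$.
\end{thm}

\begin{proof}
Fix a basic system $\eta$ and a well-ordered $n_0\in\mathcal N_N$. The
proof has four steps.

\emph{Step 1: the auxiliary primes.}
By Proposition \ref{cheb} with $W=0$, we can enlarge $n_0$ to a
well-ordered $n=\ell_1\cdots\ell_r$, with $r\ge1$, such that the classes
$[\ell_{j,F}]$ generate $A$. By Proposition \ref{free}, $V(n)$ has a
basis $b_0,\dots,b_r$, and the matrix $M$ with entries
$M_{jk}=v_{\ell_j}(b_k)$ has cokernel $A/p^N$. Let $b_0^*,\dots,b_r^*$ be
the dual basis.

For $1\le j\le r$ and $0\le k\le r$, we choose primes $q_{jk}$ one after
another. Each time we apply Proposition \ref{cheb} to the product of $n$
and the primes already chosen, and require
\[
[q_{jk,F}]=[\ell_{j,F}],\qquad
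\phi_{q_{jk}}|_{V(n)}=u_{jk}b_k^*\quad(u_{jk}\in R^\times).
\]
The product $\nu=n\prod_{j,k}q_{jk}$ is well-ordered. Each $q_{jk}$ is
congruent to $1$ modulo the earlier primes, and is a $p^N$-th power
modulo the later ones. So Proposition \ref{relations} (3) gives
\begin{equation}\label{eq:vanish}
\phi_{q_{jk}}(\kappa(e))=0\qquad\text{whenever }q_{jk}\mid e\mid\nu .
\end{equation}

Let $z_{jk}\in V(\nu)$ be the image of an element of $(F^\times)_\chi$
with divisor $(q_{jk,F}-\ell_{j,F})_\chi$. The maps $v_{q_{jk}}$ are dual
to the $z_{jk}$, and their common kernel on $V(\nu)$ is $V(n)$. Hence the
$b_k$ and the $z_{jk}$ together form a basis of $V(\nu)$.

\emph{Step 2: the generating function.}
Let $S$ and $I$ be as in \S\ref{ss:S}. Put $t(\ell_j)=t_j$,
$t(q_{jk})=t_{jk}$, and $t(e)=\prod_{\ell\mid e}t(\ell)$ for $e\mid\nu$.
By Proposition \ref{relations} (1), we can define
\[
\bk=\sum_{e\mid\nu}t(e)\kappa(e)\in S\otimes_RV(\nu).
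\]
Extend $v_\ell$ and $\phi_\ell$ by $S$-linearity. For every prime
$\ell\mid\nu$, Proposition \ref{relations} (1) and (2) give
\begin{equation}\label{eq:key}
v_\ell(\bk)=t(\ell)\sum_{e\mid\nu/\ell}t(e)\phi_\ell(\kappa(e))
=t(\ell)\,\phi_\ell(\bk).
\end{equation}
For the second equality, note that $t(\ell)t(e)\phi_\ell(\kappa(e))=0$
when $\ell\mid e$. This follows from $t_j^2=0$ if $\ell=\ell_j$, and from
\eqref{eq:vanish} if $\ell=q_{jk}$.

\emph{Step 3: the linear system.}
Write
\[
\bk=\sum_kx_kb_k+\sum_{j,k}y_{jk}z_{jk},
\]
and let $J$ be the ideal of $S$ generated by all $x_k$ and $y_{jk}$.
Equation \eqref{eq:key} for $\ell=q_{jk}$ reads
\[
y_{jk}=t_{jk}\Bigl(u_{jk}x_k+
\sum_{j',k'}\phi_{q_{jk}}(z_{j'k'})\,y_{j'k'}\Bigr).
\]
So every $y_{jk}$ lies in $IJ$, and $J=(x_0,\dots,x_r)$ by Nakayama's
lemma. The same equation then gives
$y_{jk}\equiv u_{jk}t_{jk}x_k\pmod{I^2J}$. Equation \eqref{eq:key} for
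$\ell=\ell_j$ gives $\sum_kM_{jk}x_k-\sum_ky_{jk}\in t_jJ$. Therefore
\[
\sum_k(M_{jk}-u_{jk}t_{jk})\,x_k\in(t_jS+I^2)J\qquad(1\le j\le r).
\]
As the $x_k$ generate $J$, this says that the vector $x=(x_k)$ satisfies
$(M-U)x=0$ for some matrix $U$ as in Proposition \ref{generic}. By that
proposition, $x=\theta\,\delta(M-U)$ for some $\theta\in S$, and
\begin{equation}\label{eq:theta}
J=\theta J_0,\qquad\Coef_i(J_0)=\Fitt_{R,i}(A/p^N)\quad(i\ge0).
\end{equation}

\emph{Step 4: comparison of coefficients.}
The coefficients of $t(e)$ in the $x_k$ and $y_{jk}$ are the coordinates
of $\kappa(e)$ in our basis of $V(\nu)$. Since $R$ is self-injective,
every linear form on $V(\nu)$ extends to $V$. Hence
\[
\Coef_i(J)=\bigl(f(\kappa(e))\ \big|\ f\in\Hom_R(V,R),\
e\mid\nu,\ \epsilon(e)\le i\bigr).
\]
By \eqref{eq:theta}, this ideal lies in $\Fitt_{R,i}(A/p^N)$. As
$n_0\mid\nu$, and $\eta$ and $n_0$ were arbitrary, we obtain
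$\CC_{i,m,N,\chi}\subseteq\Fitt_{R,i}(A/p^N)$.

Now take $\eta$ as in Lemma \ref{primitive}. By \eqref{eq:theta}, the
coordinates of $\kappa(1)$ lie in $\theta(0)\Fitt_{R,0}(A/p^N)$, where
$\theta(0)$ is the constant term of $\theta$. So $\theta(0)\notin\mm$.
Thus $\theta$ is a unit and $J=J_0$. All divisors of $\nu$ are
well-ordered, so
\[
\Fitt_{R,i}(A/p^N)=\Coef_i(J)\subseteq\CC_{i,m,N,\chi}.\qedhere
\]
\end{proof}

\begin{rem}
The proof of the first inclusion works for every $n_0\in\mathcal N_N$. So
$\CC_{i,\chi}$ does not change if the word ``well-ordered'' is omitted
from Definition \ref{def:C}.
\end{rem}

\subsection{}
It remains to pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{control}, $A/p^N=X_\chi\otimes_{\Lambda_\chi}R$. So Theorem
\ref{finite} says that $\CC_{i,m,N,\chi}$ is the image of
$\Fitt_{\Lambda_\chi,i}(X_\chi)$ in $R$ whenever $N>\max\{m,h\}$. Ideals
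of $\Lambda_\chi$ are closed, and \eqref{eq:main1} follows.

Write $X_\chi=\Lambda_\chi^r/P$ with $r\ge1$. By \eqref{eq:main1} and
Lemma \ref{ann}, the inclusion \eqref{eq:main2} holds if $P$ is generated
by $r+1$ elements. By the Artin--Rees lemma, we can choose $N>m$ so that
$\mathfrak a=(p^N,\gamma^{p^m}-1)$ satisfies
\[
P\cap\mathfrak a\Lambda_\chi^r\subseteq(p,\gamma-1)P .
\]
By Proposition \ref{cheb}, there are distinct primes
$\ell_1,\dots,\ell_r\in\mathcal S_N$ such that the $[\ell_{j,F}]$ are the
images in $A$ of the $r$ generators of $X_\chi$. The kernel of
$R^r\to A/p^N$ is then $P/(P\cap\mathfrak a\Lambda_\chi^r)$, and it is
generated by $r+1$ elements by Proposition \ref{free}. By Nakayama's
lemma, so is $P$.
\end{proof}

\end{document}
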